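\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Neff}{N_{\rm eff}}
\DeclareMathOperator{\arccoth}{arccoth}

\begin{document}

\begin{center}
{\Large\bf The Holographic Phase Transition at Large $N$:\\[0.3cm]
Five-Dimensional Bounces in Warped Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\centerline{\bf Abstract}
\begin{quote}\small
We compute the nucleation of the infrared brane in warped models from the 5D field equations, with full back-reaction and without a radion effective theory. At zero temperature we find, for any bulk superpotential, a two-parameter family of brane potentials for which the bounce is known exactly. At finite temperature we obtain the bounce for general bulk and brane potentials, expanding in the ratio of the bulk curvature scale to the scale set by the brane tension. Its leading action does not depend on the number of colors $N$. The usual upper bound on $N$, of order $\sqrt{\log(M_P/T_c)}$, is then replaced by a power of $M_P/T_c$. In a soft-wall model where the transition had been found for $N\lesssim 25$, we give the vacuum energy, the critical temperature and the bounce action in closed form. We exhibit benchmarks that meet the nucleation condition with an effective number of colors between $3\times10^2$ and $3\times 10^4$. They are strongly supercooled, with $\beta/H\simeq 120$--$220$.
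\end{quote}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A stabilized warped extra dimension~\cite{RS,GW} can explain why the electroweak scale lies so far below the Planck scale $M_P$. At high temperature its infrared (IR) brane is replaced by a black hole (BH) horizon, which is dual to the deconfined phase of a gauge theory with $N$ colors. Below a critical temperature $T_c$ the universe has to leave this phase by nucleating bubbles of IR brane~\cite{CNR}. The bounce action $B$ is usually found to scale as $N^2$, whereas a transition at the TeV scale needs $B\lesssim140$. This gives an upper bound on $N$~\cite{CNR,RandallServant,KST}, in tension with the use of classical gravity. A recent summary of the problem is given in Ref.~\cite{Mishra}.

Many works have reduced the coefficient of $N^2$~\cite{Hassanain,KNQ,Bunk,Agashe,Relevant,MR1}. In particular Meg\'ias, Nardini and Quir\'os~\cite{MNQ} included the back-reaction through an expansion of the superpotential in its integration constant, and found the transition for $N$ up to about 25 (see also Ref.~\cite{MNQ2}). Their bounce, like most others, is computed in a two-derivative 4D theory for the radion. Agashe et al.~\cite{Agashe} identified the topology of the 5D bounce and constructed a smooth ansatz for it, but left open the solution of the 5D equations.

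Larger $N$ is possible if the BH branch ends at a minimal temperature~\cite{MR2,IsmailWang}. In that case Ref.~\cite{IsmailWang}, which also uses an ansatz, finds little supercooling and a fast transition, with $\beta/H\sim10^3$--$10^4$. Critical bubbles that do solve the 5D equations have been constructed numerically in Ref.~\cite{Hoyos}. They are deformations of the horizon and contain no IR brane.

In this paper we solve the 5D equations for the nucleation of the IR brane. We do so exactly for a class of models at zero temperature, and in a systematic expansion at finite temperature. For a stiff IR brane of tension $\Lambda_1<0$, which fixes the stabilizing field at $\phi=v_1$, the leading thermal action is
\be
B(T)=\frac23\,N_1^2\,\cosh^4\!\left[\frac{\sqrt3}{2}\,\kappa\,\big(v_1-\phi_h(T)\big)\right],
\qquad
N_1^2=\frac{8\pi^2}{\kappa^2}\left(\frac{6}{\kappa^2|\Lambda_1|}\right)^3 .
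\label{eq:main}
\ee
Here $\kappa^2$ is the 5D gravitational coupling and $\phi_h$ is the field at the horizon. The bulk curvature, and hence $N$, does not appear. The scaling $B\propto N^2$ comes from lowering the IR tension together with the bulk curvature. If the tension is instead kept fixed in 5D Planck units, $B$ has a finite limit as $N\to\infty$, and the corrections to Eq.~(\ref{eq:main}) vanish. No minimal temperature is needed.

We use several known ingredients. A closed IR brane is a bubble of nothing~\cite{Witten}. The core of our thermal bounce is the 5D form of the flat-space bubble with a massless scalar discussed in Refs.~\cite{Draper,FHW}. The relation between AdS bubbles and Fubini instantons is described in Ref.~\cite{Barbon}. Branes embedded in an undisturbed dilatonic bulk were studied, for homogeneous motion, in Ref.~\cite{CR}. Vacua with a strongly detuned IR tension were analyzed in Ref.~\cite{Bellazzini}. That a local, IR value of $N$ controls the rate was argued in Ref.~\cite{Hassanain}. There it is set by the bulk curvature, while here it is set by the brane, and the plasma can have far more degrees of freedom.

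In Sec.~\ref{sec:general} we collect the field equations. The exact bounces are derived in Sec.~\ref{sec:exact}, and the thermal bounce, with its first correction, in Sec.~\ref{sec:thermal}. In Sec.~\ref{sec:confined} we show that a stable confined phase exists for arbitrarily large detuning. In Sec.~\ref{sec:model} we solve for both phases of the soft-wall model of Ref.~\cite{MNQ}, and in Sec.~\ref{sec:transition} we study the transition between them. Sec.~\ref{sec:conclusions} summarizes the results and their limitations.

\section{General formalism}
\label{sec:general}

We take the action of Ref.~\cite{MNQ}. It describes 5D gravity on $S^1/\mathbb Z_2$, coupled to a canonical scalar $\phi$ with bulk potential $V$, ultraviolet (UV) brane potential $\Lambda_0$ and IR brane potential $\Lambda_1$. With $W$ the superpotential, we define
\be
\psi=\frac{\kappa\phi}{\sqrt3}\,,\qquad U=-\frac{\kappa^2}{6}V\,,\qquad
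k=-\frac{\kappa^2}{6}\Lambda_1\,,\qquad w=\frac{\kappa^2}{6}W\,.
\ee
A subscript $\psi$ denotes a derivative with respect to $\psi$, and we assume $U>0$. Up to the UV brane terms, the Euclidean action is
\be
S_E=\frac{2}{\kappa^2}\left\{\int d^5x\sqrt g\left[-\frac12\mathcal R+\frac32(\partial\psi)^2-6U\right]
+\int_\Sigma d^4x\sqrt{\bar g}\,\big(K-3k\big)\right\}.
\label{eq:action}
\ee
The factor of 2 comes from the orbifold. The surface $\Sigma$ is the IR brane, with induced metric $\bar g_{\mu\nu}$. Its extrinsic curvature $K_{\mu\nu}$ is computed with the unit normal $n$ pointing into the bulk. The bulk equations and junction conditions are
\begin{align}
\mathcal R_{MN}&=3\,\partial_M\psi\,\partial_N\psi-4U g_{MN}\,, & \nabla^2\psi&=-2U_\psi\,,
\label{eq:bulk}\\
K_{\mu\nu}&=k\,\bar g_{\mu\nu}\,, & n\cdot\partial\psi&=-k_\psi\,.
\label{eq:junction}
\end{align}
Their traces give $\mathcal R=3(\partial\psi)^2-20U$ and $K=4k$. On a solution we thus have
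\be
S_E=\frac{2}{\kappa^2}\left\{4\int d^5x\sqrt g\;U+\int_\Sigma d^4x\sqrt{\bar g}\;k\right\}.
\label{eq:onshell}
\ee

Let $k(\psi)$ take its maximum $k_1$ at $\psi=v\equiv\kappa v_1/\sqrt3$. For a stiff brane the second junction condition is replaced by $\psi=v$, and $k=k_1$. The UV brane is always taken to be stiff, with $\psi=\psi_0$. We will use the parameters
\be
N^2=\frac{8\pi^2\ell^3}{\kappa^2}\,,\qquad N_1^2=\frac{8\pi^2}{\kappa^2k_1^3}\,,\qquad
\xi=\frac{k_1}{\sqrt{U(v)}}\,,
\label{eq:N}
\ee
where $\ell$ is the AdS radius in the UV and $\xi$ measures the detuning of the IR tension. The parameter $\lambda_1$ of Ref.~\cite{MNQ} is $-k_1\ell$, so that $N=N_1|\lambda_1|^{3/2}$.

The Poincar\'e invariant solutions, $ds^2=dr^2+e^{-2A(r)}dx^2$, obey~\cite{DeWolfe}
\be
\frac{dA}{dr}=w\,,\qquad \frac{d\psi}{dr}=w_\psi\,,\qquad U=w^2-\frac14w_\psi^2\,,
\label{eq:super}
\ee
and we set $A=0$ on the UV brane. We call $w_0$ and $A_0$ the solution without an IR brane, which is the $T\to0$ limit of the BH phase. As usual the 4D Hubble rate $H$ is neglected when computing the bounce, since $H\ll T$.

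\section{The bounce at zero temperature}
\label{sec:exact}

\subsection{Exact solutions for any superpotential}

Take any superpotential $w_0$ with $w_{0\psi}>0$. In terms of $u=e^{A_0}$ and $dz=u\,dr$ the background is conformally flat,
\be
ds^2=\frac{dz^2+dx^2}{u(z)^2}\,.
\ee
In this section a prime denotes $d/dz$. Eq.~(\ref{eq:super}) becomes
\be
u'=w_0\,,\qquad u''=u\,\psi'^{\,2}\,,\qquad U=u'^{\,2}-\frac14uu''\,.
\label{eq:conformal}
\ee
We remove from this space the ball
\be
(z-z_0)^2+x^2<R^2\,,
\label{eq:ball}
\ee
assumed to lie inside the bulk, and put the IR brane on its boundary. The fields outside are left unchanged. The bulk equations and the UV conditions therefore hold, and only Eq.~(\ref{eq:junction}) has to be checked.

Let $\hat n=(z-z_0,x)/R$ be the unit normal in the flat metric, so that $n=u\,\hat n$. The Weyl transformation of the extrinsic curvature of a round sphere gives $K_{\mu\nu}=(u/R-\hat n\cdot\partial u)\,\bar g_{\mu\nu}$. This is proportional to $\bar g_{\mu\nu}$, with a coefficient that depends only on $z$. Since $\psi(z)$ is monotonic, the first junction condition holds for the brane potential defined by
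\be
k\big(\psi(z)\big)=\frac{u(z)+(z_0-z)\,u'(z)}{R}\,,\qquad |z-z_0|\le R\,.
\label{eq:kexact}
\ee
The second condition then follows. Differentiating Eq.~(\ref{eq:kexact}) and using Eq.~(\ref{eq:conformal}) gives
\be
k_\psi=\frac{(z_0-z)\,u''}{R\,\psi'}=\frac{z_0-z}{R}\,u\,\psi'=-n\cdot\partial\psi\,.
\label{eq:kpsi}
\ee
We thus have an exact, smooth, $O(4)$ symmetric solution of all the 5D equations, for any amount of back-reaction. Its continuation $x_4\to it$ is a brane that appears at rest at $t=0$ and starts to expand.

By Eq.~(\ref{eq:kpsi}) the function (\ref{eq:kexact}) is maximal at $z=z_0$. Hence $v=\psi(z_0)$ and $k_1=u(z_0)/R$. The position and depth of the brane potential are free parameters, and only its shape is fixed. Since $k_{\psi\psi}(v)=-k_1$, near its minimum it has the standard form $\Lambda_1(v_1)+\frac12\gamma_1(\phi-v_1)^2$, with $\gamma_1=2k_1$. Outside the range of $\psi$ covered by the sphere the potential is unconstrained. We let $k$ decrease steeply there, and Sec.~\ref{sec:confined} then provides a confined vacuum of lower energy.

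\subsection{The action}

Subtracting the background from Eq.~(\ref{eq:onshell}) gives
\be
B=\frac{2}{\kappa^2}\left\{\int_\Sigma\sqrt{\bar g}\;k-4\int_{\rm ball}\sqrt g\;U\right\}.
\ee
Put $\zeta=z-z_0$. The sphere has area element $2\pi^2R\,(R^2-\zeta^2)\,u^{-4}d\zeta$, and the ball has volume element $\frac{\pi^2}{2}(R^2-\zeta^2)^2u^{-5}d\zeta$. Eq.~(\ref{eq:conformal}) implies $4U/u^5=-(u'/u^4)'$, so the bulk term can be integrated by parts. We find
\begin{align}
\int_\Sigma\sqrt{\bar g}\;k&=2\pi^2\int_{-R}^Rd\zeta\,(R^2-\zeta^2)\,\frac{u-\zeta u'}{u^4}\,,\\
-4\int_{\rm ball}\sqrt g\;U&=2\pi^2\int_{-R}^Rd\zeta\,(R^2-\zeta^2)\,\frac{\zeta u'}{u^4}\,.
\end{align}
The exact action is therefore
\be
B=\frac{4\pi^2}{\kappa^2}\int_{-R}^{R}d\zeta\,(R^2-\zeta^2)\,e^{-3A_0(z_0+\zeta)}\,.
\label{eq:Bexact}
\ee

The function $u^{-3}$ is convex, because $(u^{-3})''=12\,U/u^5$. Replacing it by its tangent at $z_0$ gives a lower bound, and keeping the next Taylor term gives the behavior at large detuning:
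\be
B\ge\frac23N_1^2\,,\qquad
B=\frac23N_1^2\left[1+\frac{6}{5\xi^2}+\mathcal O(\xi^{-4})\right].
\label{eq:Bbound}
\ee

\subsection{Two examples}

In AdS one has $u=z/\ell$ and $\psi$ is constant. Then $k=z_0/(R\ell)$ is constant too, and the sphere is the familiar $O(5)$ symmetric bubble, with $\xi=z_0/R>1$. Eq.~(\ref{eq:Bexact}) gives
\be
B=N^2\left[\frac{\xi}{\xi^2-1}-\arccoth\xi\right].
\label{eq:BAdS}
\ee
This result tests the radion approximation. The radion Lagrangian of Ref.~\cite{MNQ} reduces here to $(6\ell^3/\kappa^2)\left[\frac12(\partial\mu)^2-(\xi-1)\mu^4\right]$, whose Fubini instanton~\cite{Fubini} has action $N^2/[2(\xi-1)]$. The two actions agree for $\xi\to1$. The radion result is too large by a factor of 4.3 at $\xi=2$, by 8.8 at $\xi=3$, and by $3\xi^2/4$ at large $\xi$. The effect we study is therefore missed by the two-derivative 4D theory.

As an example with back-reaction, take $w_0\propto e^{\nu\psi}$ with $0<\nu<1$. Then $u\propto e^{\psi/\nu}\propto z^{1/(1-\nu^2)}$, and the brane potential is a sum of two exponentials,
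\be
k(\psi)=\frac{k_1}{1-\nu^2}\left[e^{\nu(\psi-v)}-\nu^2e^{(\psi-v)/\nu}\right].
\ee
For $\nu=1/2$ we have $e^{-3A_0}\propto z^{-4}$ and $R^2/z_0^2=3/(5\xi^2)$. The integral (\ref{eq:Bexact}) is then elementary and gives $B=\frac23N_1^2\left[1-3/(5\xi^2)\right]^{-2}$.

\section{The bounce at finite temperature}
\label{sec:thermal}

We now drop the restriction (\ref{eq:kexact}) on the brane potential. The false vacuum is the Euclidean BH,
\be
ds^2=\frac{dr^2}{h(r)}+e^{-2A(r)}\big(h(r)\,d\tau^2+d\vec x^{\,2}\big)\,,
\label{eq:BH}
\ee
with $h=0$ and $\psi=\psi_h(T)$ at the horizon. We assume that $U_\psi>0$ and that the derivatives of $U$ are at most of order $U$. We also assume that the BH is locally stable, with no static zero modes.

We expand in $\epsilon=\sqrt{U(\psi_h)}/k_1$ at fixed $v-\psi_h$. At fixed $N_1$ this is a large $N$ expansion. The bubble has a size of order $1/k_1$, much smaller than the curvature radius of the BH, so the solution can be built by matching an inner and an outer region.

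\subsection{Leading order}

We center the bubble on a point of the horizon. The Euclidean geometry is smooth there, and the point is fixed by the group $O(2)\times O(3)$ acting on $\tau$ and $\vec x$. The bounce is thus static and has the topology proposed in Ref.~\cite{Agashe}. Its action is the quantity usually called $S_3/T$. The symmetry forbids any force on the bubble and any gradient of $\psi$ at its center. At a proper distance $\sigma$ from the center, the background is flat space with $\psi=\psi_h$, up to terms of order $U\sigma^2$.

At leading order the inner problem therefore has $U=0$. With $ds^2=d\sigma^2+a(\sigma)^2d\Omega_4^2$, and a dot for $d/d\sigma$, the bulk equations are
\be
a^4\dot\psi=-q\,,\qquad \dot a^2=1+\frac{q^2}{4a^6}\,,
\ee
with $q$ a constant. As in four dimensions~\cite{Draper,FHW}, they can be integrated. Defining $y$ by $\sinh y=q/(2a^3)$, we get
\be
\dot a=\cosh y\,,\qquad \dot y=-\frac{3\sinh y}{a}\,,\qquad \psi=\psi_h+\frac23\,y\,.
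\label{eq:inner}
\ee
Let the brane sit at $a=a_1$ and $\psi=\psi_1$, that is, at $y=\eta\equiv\frac32(\psi_1-\psi_h)$. The junction conditions become
\be
a_1=\frac{\cosh\eta}{k(\psi_1)}\,,\qquad \frac{k_\psi(\psi_1)}{k(\psi_1)}=2\tanh\eta\,.
\label{eq:innerBC}
\ee
There is no surface contribution to the action from large $a$, since $a^3(\dot a-1)\to0$. With $\Omega_4=8\pi^2/3$ the area of the unit four-sphere, Eq.~(\ref{eq:onshell}) gives
\be
B_0=\frac{2\Omega_4}{\kappa^2}\,k\,a_1^4=\frac{16\pi^2}{3\kappa^2}\,\frac{\cosh^4\eta}{k(\psi_1)^3}\,.
\label{eq:B0}
\ee
The second condition in Eq.~(\ref{eq:innerBC}) says that $B_0$ is stationary in $\psi_1$. If $k$ is concave, as it is for a quadratic brane potential, then $\log B_0$ is strictly convex in $\psi_1$ and the solution is unique. For a stiff brane $\psi_1=v$, and we obtain Eq.~(\ref{eq:main}):
\be
B_0=\frac23N_1^2\cosh^4\eta\,,\qquad \eta=\frac32\big(v-\psi_h(T)\big)\,.
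\label{eq:Bstiff}
\ee
From now on the thermal bounce is taken with a stiff brane and $\eta>0$.

Far from the bubble, Eq.~(\ref{eq:inner}) gives $\psi\simeq\psi_h+q/(3\sigma^3)$, and the metric is flat up to $\mathcal O(q^2/\sigma^6)$. The outer solution is then the BH perturbed by a point source of strength $q=\mathcal O(k_1^{-3})$. This is an $\mathcal O(\epsilon^3)$ perturbation at distances of the order of the curvature radius.

\subsection{The first correction}

At order $\epsilon^2$ the inner problem is perturbed by the potential and by the $\mathcal O(\sigma^2)$ terms of the background. The latter decompose into representations of $O(5)$. Only the singlets can shift the action at first order, so the Weyl tensor and the traceless part of $\nabla_M\nabla_N\psi$ drop out. The singlets are fixed by $U$ and $U_\psi$ through Eq.~(\ref{eq:bulk}).

Since the action is stationary, its shift is the potential term of Eq.~(\ref{eq:action}) evaluated on the solution (\ref{eq:inner}):
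\be
\delta B=-\frac{12\,\Omega_4}{\kappa^2}\int d\sigma\,a^4\,U(\psi)\,,\qquad
a^4\,|d\sigma|=\frac{a_1^5\sinh^{5/3}\eta}{3\sinh^{8/3}y}\,|dy|\,.
\ee
We cut off the integral at a matching radius $a=L$. The terms produced by this endpoint, by the background subtraction and by the surface at $a=L$ all have the form $Uq^jL^{5-3j}$, with $j$ an integer. None is independent of $L$, so they cancel against the outer region and leave no finite ambiguity.

The outer region has no finite term linear in $q$, because we have identified the asymptotic field with $\psi_h$. Its term quadratic in $q$ involves the regular part of the BH propagator. It is of order $q^2U^{3/2}/\kappa^2\sim\epsilon^3B_0$. We conclude that
\be
B=B_0\left[1-\frac{2\cosh\eta\,\sinh^{5/3}\eta}{k_1^2}\;
{\rm f.p.}\!\int_0^\eta dy\,\frac{U(\psi_h+2y/3)}{\sinh^{8/3}y}+\mathcal O(\epsilon^3)\right],
\label{eq:BNLO}
\ee
where the finite part (f.p.) is obtained by dropping the power divergences at $y=0$.

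This formula can be checked in two ways. At small $\eta$ the bracket is
\be
1+\frac{6\,U(\psi_h)}{5k_1^2}+\frac{2\eta\,U_\psi(\psi_h)}{k_1^2}+\dots
\ee
The first correction agrees with the exact result (\ref{eq:Bbound}). The second can be derived without divergent integrals. For small $\eta$ the singlet part of the field is $\psi=\psi_h-U_\psi\sigma^2/5+q/(3\sigma^3)$. Imposing $\psi=v$ at $\sigma=1/k_1$ gives $-\dot\psi=3k_1(v-\psi_h)+U_\psi/k_1$ on the brane. Inserting this in $\partial B/\partial v=-6\,\Omega_4a_1^4\dot\psi/\kappa^2$ reproduces the term $2\eta U_\psi/k_1^2$.

\subsection{Fluctuations and validity}

A bounce must have one negative mode. We examine this at leading order. If we solve the bulk equations but leave the radius of the brane free, the action (\ref{eq:action}) becomes
\be
S_E(a_1)=\frac{2\Omega_4}{\kappa^2}\left(4a_1^3\cosh\eta-3k_1a_1^4\right),
\ee
which has a maximum at the solution. This is the $j=0$ harmonic of the bending mode of the wall, whose eigenvalues on $S^4$ are proportional to $j(j+3)-4$~\cite{GV}.

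The five $j=1$ modes are translations. The three along $\vec x$ remain zero modes in the BH background. The other two move the bubble off the horizon. Since $\nabla^2\psi=-2U_\psi<0$, they lower the ambient value of $\psi$ and hence raise $B_0$.\footnote{Once $\psi_h>v$, the preferred position moves off the horizon to the place where $\psi=v$. There $B_0=\frac23N_1^2$, in agreement with Eq.~(\ref{eq:Bbound}).}

Tensor modes obey the massless scalar equation with a Neumann condition, so they are non-negative. For the scalar modes write $ds^2=(1+2F)^2d\sigma^2+a^2e^{-2F}d\Omega_4^2$. A mode of mass $m$ on the unit sphere obeys~\cite{FK}
\be
-\frac{d}{d\sigma}\left(\frac{\dot G}{a^2\dot\psi^2}\right)+\frac{2G}{a^2}=\frac{(m^2+4)\,G}{a^4\dot\psi^2}\,,\qquad G=a^2F\,,
\label{eq:FK}
\ee
with $\dot G=0$ on a stiff brane. Using Eq.~(\ref{eq:inner}) and setting $G=f(y)\sinh^{1/3}y$, this becomes
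\be
-f''+f=\frac{m^2f}{9\sinh^2y}\,,\qquad f'(\eta)=-\frac13\coth\eta\,f(\eta)\,.
\ee
For a normalizable mode, multiplying by $f$ and integrating gives
\be
\frac{m^2}{9}\int_0^\eta\frac{f^2\,dy}{\sinh^2y}=\int_0^\eta dy\,\big(f'^{\,2}+f^2\big)+\frac13\coth\eta\,f(\eta)^2>0\,.
\ee
The scalar tower therefore adds no negative mode.

Finally, the solution has $a\ge1/k_1$ and $|\dot\psi|\le2k_1$ everywhere. By naive dimensional analysis, gravitational loops are suppressed by $\kappa^2k_1^3/(24\pi^3)=1/(3\pi N_1^2)$. The same parameter controls the confined vacuum near its IR brane. Classical gravity thus requires a large $N_1$, while $B\lesssim140$ requires $N_1\lesssim14$. Neither condition involves $N$.

\section{The confined phase}
\label{sec:confined}

At large detuning the expansion $W=W_0+sW_1+\dots$ of Ref.~\cite{MNQ} cannot be truncated. We therefore establish the existence of the confined vacuum without it.

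Consider the solutions of
\be
w_\psi=2\sqrt{w^2-U}\,,\qquad w(\psi_0)=w_0(\psi_0)+d\,,\qquad d\ge0\,.
\label{eq:family}
\ee
The right-hand side is smooth and increasing in $w$ for $w\ge w_0$, because $w_{0\psi}>0$. Hence the solutions are ordered, depend continuously on $d$, and satisfy $w\ge w_0+d$ for $\psi\ge\psi_0$. They exist for all such $\psi$, since $w_\psi\le2w$.

Assume that the set where $k>w_0$ is non-empty, bounded, and separated from $\psi_0$. For the potentials of Sec.~\ref{sec:exact} it is non-empty because $k=w_0+u/R$ at $z=z_0-R$, and the steep continuation ensures the other two properties. There is then a smallest $d>0$ such that $w\ge k$ everywhere. For this value the two curves touch, and at the point of contact
\be
w=k\,,\qquad w_\psi=k_\psi\,,\qquad w_{\psi\psi}\ge k_{\psi\psi}\,.
\label{eq:touch}
\ee
The two equalities are the junction conditions (\ref{eq:junction}) for a flat brane. The inequality is the condition for the absence of a tachyonic radion when $\psi$ is monotonic~\cite{LS}.

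For a stiff brane with $k_1>w_0(v)$, one simply integrates Eq.~(\ref{eq:family}) backwards from $w(v)=k_1$. The solution cannot cross $w_0$, so again $d>0$. Stability follows from Eq.~(\ref{eq:FK}) for flat slices, where $m^2+4$ is replaced by $m^2$. With $\dot G=0$ on both branes its left-hand side is a positive operator.\footnote{The small bubbles of Sec.~\ref{sec:thermal} do not exist in this vacuum. A bubble disturbs a region of size $\max(a_1,q^{1/3})\sim e^{4\eta/3}/k_1$, where $\eta=\frac32(v-\psi)$. But $w_\psi\le2w$ implies $w\ge k_1e^{-4\eta/3}$, so this size is never small compared with the curvature radius $1/w$.}

The 4D cosmological constant vanishes in this vacuum for $\Lambda_0=6\,w(\psi_0)/\kappa^2$. The deconfined phase at $T=0$ then has the energy density
\be
E_0=\Lambda_0-\frac{6}{\kappa^2}\,w_0(\psi_0)=\frac{6\,d}{\kappa^2}>0\,.
\label{eq:E0}
\ee
Wherever $w$ is close to $w_0$, linearizing Eq.~(\ref{eq:super}) gives $w-w_0=d\,e^{4A_0}$. So $d$ can be read off anywhere in that region.

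\section{The soft-wall model}
\label{sec:model}

We now specialize to the model of Ref.~\cite{MNQ}, with stiff branes and
\be
w_0=\frac1\ell\left(1+e^{\nu\psi}\right).
\ee
In the notation of that paper $\nu=\sqrt3\,\gamma/\kappa$. We take $0<\nu<1$, so that the BH exists down to $T=0$.

We choose $v$ large enough that $e^{\nu\psi}\gg1$ in the whole region involved in the transition. There
\be
w_0\propto e^{\nu\psi}\,,\qquad U=\left(1-\frac{\nu^2}{4}\right)w_0^2\,,\qquad A_0=\frac{\psi}{\nu}+{\rm const}\,,
\ee
up to relative corrections of order $e^{-\nu\psi}$. These can be made arbitrarily small by increasing $v$ at fixed $N_1$ and $\xi$. The value of $\psi_0$ is used to fix the hierarchy $T_c/M_P$.

\subsection{The vacuum energy}

Write $w=\sqrt U\cosh\theta$ and $w_\psi=2\sqrt U\sinh\theta$. Then Eq.~(\ref{eq:family}) becomes
\be
\theta_\psi=2-\nu\coth\theta\,.
\ee
Its fixed point, $\tanh\theta_*=\nu/2$, is the solution $w_0$. Let $\vartheta=\theta-\theta_*$. On the IR brane it takes the value $\vartheta_1$ given by $\cosh(\theta_*+\vartheta_1)=\xi$. The equation integrates to
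\be
(4-\nu^2)(\psi-v)=2(\vartheta-\vartheta_1)+\nu\log\frac{\sinh\vartheta}{\sinh\vartheta_1}\,.
\ee
Towards the UV, $\vartheta\to0$ and $w-w_0\to\frac\nu2w_0\vartheta$. Eq.~(\ref{eq:E0}) then gives
\be
E_0=\frac{3\nu}{\kappa^2}\left[w_0\,e^{-4A_0}\right]_{\psi=v}\,e^{2\vartheta_1/\nu}\sinh\vartheta_1\,.
\label{eq:E0model}
\ee
This expression holds to all orders in the integration constant $s$.

\subsection{The critical temperature}

For an exponential potential the BH (\ref{eq:BH}) has the same $A$ and $\psi$ as the solution $w_0$, with $h=1-e^{(4-\nu^2)(A_0-A_h)}$ and $A_h=A_0(\psi_h)$~\cite{CR}. Its temperature and entropy density are
\be
T=\frac{4-\nu^2}{4\pi}\,w_0(\psi_h)\,e^{-A_h}\;\propto\;e^{-(1-\nu^2)\psi_h/\nu}\,,\qquad
S=\frac{4\pi}{\kappa^2}\,e^{-3A_h}\,.
\ee
The free energy density of the deconfined phase, relative to the confined one, is
\be
F_d=E_0-\int_0^TS\,dT=E_0-\frac{1-\nu^2}{\kappa^2}\,w_0(\psi_h)\,e^{-4A_h}\,.
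\label{eq:Fd}
\ee
The Standard Model fields are negligible here at large $N$. Imposing $F_d(T_c)=0$ and using Eq.~(\ref{eq:E0model}), we find for the variable $\eta$ of Eq.~(\ref{eq:Bstiff})
\be
\eta(T)=\eta_c+\frac{3\nu}{2(1-\nu^2)}\log\frac{T}{T_c}\,,\qquad
\eta_c=\frac{3}{2(4-\nu^2)}\left[2\vartheta_1+\nu\log\frac{3\nu\sinh\vartheta_1}{1-\nu^2}\right].
\label{eq:eta}
\ee

With strong back-reaction, $N$ overcounts the degrees of freedom that take part in the transition. We therefore quote the number defined by the entropy, $S(T_c)=\frac{\pi^2}{2}\Neff^2T_c^3$. In the notation of Ref.~\cite{MNQ} this is $\Neff^2=a_h(T_c)N^2$, which is smaller than $N^2$. The formulas above give
\be
\Neff^2=N_1^2\,\xi^3\,e^{2\nu\eta_c}\left(1-\frac{\nu^2}{4}\right)^{-3/2}.
\label{eq:Neff}
\ee
At fixed $N_1$ it grows without bound with the detuning.

\section{The phase transition}
\label{sec:transition}

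We use the standard estimate $T^4e^{-B}$ for the nucleation rate per unit volume. The nucleation temperature $T_n$ is then fixed by
\be
B(T_n)=4\log\frac{T_n}{H}\,,\qquad H^2=\frac{E_0}{3M_P^2}\,,
\label{eq:nucleation}
\ee
where vacuum domination will be verified below. From Eqs.~(\ref{eq:Bstiff}) and (\ref{eq:eta}), the inverse duration of the transition is, at leading order,
\be
\frac\beta H\equiv T\frac{dB}{dT}\bigg|_{T_n}
=\frac{6\nu}{1-\nu^2}\,B\left[1-\left(\frac{2N_1^2}{3B}\right)^{1/2}\right]^{1/2}.
\label{eq:beta}
\ee
It depends on $N$ only through the logarithm in Eq.~(\ref{eq:nucleation}).

\subsection{Benchmark scenarios}

For $\nu=1/2$ all the results are elementary. In this case $U(\psi_h+2y/3)=U(v)\,e^{2(y-\eta)/3}$, and
\be
{\rm f.p.}\!\int_0^\eta dy\,\frac{e^{2y/3}}{\sinh^{8/3}y}=-\frac35\,\frac{e^{5\eta/3}}{\sinh^{5/3}\eta}\,.
\ee
Eqs.~(\ref{eq:BNLO}) and (\ref{eq:eta}) become
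\be
B=\frac23N_1^2\cosh^4\eta\left[1+\frac{6\,e^\eta\cosh\eta}{5\,\xi^2}+\mathcal O(\xi^{-3})\right],\qquad
\eta=\eta_c+\log\frac{T}{T_c}\,,
\label{eq:Bhalf}
\ee
with $\eta_c=\frac45\vartheta_1+\frac15\log(2\sinh\vartheta_1)$. Moreover $E_0=\pi^2\Neff^2T_c^4/10$, and the ratio of vacuum to thermal energy at nucleation is $\alpha=\frac14(T_c/T_n)^5$. The condition (\ref{eq:nucleation}) reads
\be
B(\eta_n)=4\left[\log\frac{\sqrt{30}\,M_P}{\pi\Neff T_c}-\eta_c+\eta_n\right].
\label{eq:nuchalf}
\ee

The left-hand side is convex and grows exponentially in $\eta_n$, while the right-hand side is linear. So there is exactly one solution with $\eta_n>0$ whenever the right-hand side is the larger one at $\eta_n=0$. At large $\xi$ we have $e^{\eta_c}\simeq1.55\,\xi$ and $\Neff\simeq1.31\,N_1\xi^2$, and this requirement becomes
\be
\Neff\lesssim1.2\,N_1^{1/3}\,e^{-N_1^2/9}\left(\frac{M_P}{T_c}\right)^{2/3}.
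\label{eq:Nmax}
\ee
An action proportional to $N^2$ would instead allow only $N\lesssim{\rm const}\times\sqrt{\log(M_P/T_c)}$. For $N_1=10$ and $T_c=1$~TeV, the right-hand side of Eq.~(\ref{eq:Nmax}) is $7\times10^5$.

Tab.~\ref{tab:bench} lists three solutions of Eq.~(\ref{eq:nuchalf}). All have $\alpha\gg1$, as assumed, and $T_n$ well above the QCD scale. The $\xi^{-2}$ term in Eq.~(\ref{eq:Bhalf}) is a 9\% effect in the first row and is below 1\% in the other two.

\begin{table}[htb]
\centering
\begin{tabular}{||c|c||c|c|c||c|c||}
\hline\hline
$\xi$ & $\Neff$ & $\eta_n$ & $B(T_n)$ & $T_n/T_c$ & $\alpha$ & $\beta/H$\\ \hline
5  & $3.2\times10^2$ & 0.49 & 115 & 0.21  & $6\times10^2$ & 220\\
20 & $5.2\times10^3$ & 0.44 & 98  & 0.050 & $8\times10^5$ & 160\\
50 & $3.3\times10^4$ & 0.36 & 86  & 0.019 & $1\times10^8$ & 120\\
\hline\hline
\end{tabular}
\caption{\it Benchmarks with $\nu=1/2$, $N_1=10$, $T_c=1$~TeV and $M_P=2.4\times10^{18}$~GeV, evaluated from Eqs.~(\ref{eq:Neff}), (\ref{eq:Bhalf}) and (\ref{eq:nuchalf}).}
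\label{tab:bench}
\end{table}

These values of $\Neff$ are not obtained by making the IR brane strongly coupled. All the benchmarks of Ref.~\cite{MNQ} that undergo the transition have $N\lesssim25$ and $N_1=N/|\lambda_1|^{3/2}\lesssim6$. With $N_1=10$, gravity is more weakly coupled here both in the bulk and at the brane.

\subsection{Gravitational waves and reheating}

The values of $\alpha$ and $\beta/H$ in Tab.~\ref{tab:bench} lie within the ranges found in Ref.~\cite{MNQ}. The fraction of energy emitted in gravitational waves by bubble collisions scales as $(H/\beta)^2$ for $\alpha\gg1$. It is therefore not suppressed at large $N$. By Eq.~(\ref{eq:beta}), a smaller $\nu$ lowers $\beta/H$ further.

The spectrum today also depends on reheating, which we have not computed. As in most benchmarks of Ref.~\cite{MNQ}, $E_0$ exceeds the energy density of the Standard Model plasma at $T_c$, so the collisions may recreate deconfined regions. For $\nu=1/2$ that phase has energy density $5E_0$ at $T_c$. In equilibrium it can therefore fill at most about a fifth of the volume, and vacuum domination does not resume. A period of coexistence would however dilute the signal, so we make no forecast for specific detectors.

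\section{Conclusions}
\label{sec:conclusions}

We have obtained the bounce of the holographic phase transition from the 5D field equations. At zero temperature, a round sphere in conformal coordinates is an exact solution for any bulk superpotential, provided the brane potential has the form (\ref{eq:kexact}). Its action is given by Eq.~(\ref{eq:Bexact}). At finite temperature and large detuning, the bounce is a small bubble centered on the horizon. Its action is given by Eq.~(\ref{eq:B0}) for a general brane potential, and to the next order by Eq.~(\ref{eq:BNLO}) for a stiff one.

The action of these solutions is set by the IR brane tension in 5D Planck units, and it stays finite as $N\to\infty$. In the soft-wall model of Ref.~\cite{MNQ}, the nucleation condition is then met for a number of colors up to three orders of magnitude above the values found there. This needs no new fields and no minimal temperature, and the transition remains strongly supercooled.

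The results of Secs.~\ref{sec:exact} and \ref{sec:confined} are exact in the classical two-derivative theory. The thermal bounce is a matched asymptotic expansion whose convergence we have not studied, and we have examined the negative modes only at its leading order. We have not computed the fluctuation determinant. Powers of $\xi$ in the prefactor would shift the threshold (\ref{eq:nucleation}) logarithmically, and change the exponent in Eq.~(\ref{eq:Nmax}), without affecting $B(T)$. As in earlier work, we have also assumed that the expanding brane settles into the confined vacuum. Following this evolution in real time is the next step towards a prediction of the gravitational wave spectrum at large $N$.

\begin{thebibliography}{99}

\bibitem{RS} L.~Randall and R.~Sundrum, \emph{A large mass hierarchy from a small extra dimension}, hep-ph/9905221.

\bibitem{GW} W.~D.~Goldberger and M.~B.~Wise, \emph{Modulus stabilization with bulk fields}, hep-ph/9907447.

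\bibitem{CNR} P.~Creminelli, A.~Nicolis and R.~Rattazzi, \emph{Holography and the electroweak phase transition}, hep-th/0107141.

\bibitem{RandallServant} L.~Randall and G.~Servant, \emph{Gravitational waves from warped spacetime}, hep-ph/0607158.

\bibitem{KST} J.~Kaplan, P.~C.~Schuster and N.~Toro, \emph{Avoiding an empty universe in RS I models and large-$N$ gauge theories}, hep-ph/0609012.

\bibitem{Mishra} R.~K.~Mishra, \emph{Confinement in holographic theories at finite theta}, arXiv:2603.24732.

\bibitem{Hassanain} B.~Hassanain, J.~March-Russell and M.~Schvellinger, \emph{Warped deformed throats have faster (electroweak) phase transitions}, arXiv:0708.2060.

\bibitem{KNQ} T.~Konstandin, G.~Nardini and M.~Quir\'os, \emph{Gravitational backreaction effects on the holographic phase transition}, arXiv:1007.1468.

\bibitem{Bunk} D.~Bunk, J.~Hubisz and B.~Jain, \emph{A perturbative RS I cosmological phase transition}, arXiv:1705.00001.

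\bibitem{Agashe} K.~Agashe, P.~Du, M.~Ekhterachian, S.~Kumar and R.~Sundrum, \emph{Phase transitions from the fifth dimension}, arXiv:2010.04083.

\bibitem{Relevant} C.~Cs\'aki, M.~Geller, Z.~Heller-Algazi and A.~Ismail, \emph{Relevant dilaton stabilization}, arXiv:2301.10247.

\bibitem{MR1} R.~K.~Mishra and L.~Randall, \emph{Consequences of a stabilizing field's self-interactions for RS cosmology}, arXiv:2309.10090.

\bibitem{MNQ} E.~Meg\'ias, G.~Nardini and M.~Quir\'os, \emph{Cosmological phase transitions in warped space: gravitational waves and collider signatures}, arXiv:1806.04877.

\bibitem{MNQ2} E.~Meg\'ias, G.~Nardini and M.~Quir\'os, \emph{Gravitational imprints from heavy Kaluza-Klein resonances}, arXiv:2005.04127.

\bibitem{MR2} R.~K.~Mishra and L.~Randall, \emph{Phase transition to RS: cool, not supercool}, arXiv:2401.09633.

\bibitem{IsmailWang} A.~Ismail and L.-T.~Wang, \emph{Uncool soft-wall transitions and gravitational waves}, arXiv:2604.06306.

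\bibitem{Hoyos} C.~Hoyos, D.~Mateos, W.~van der Schee and J.~G.~Subils, \emph{Microscopic description of critical bubbles}, arXiv:2601.09787.

\bibitem{Witten} E.~Witten, \emph{Instability of the Kaluza-Klein vacuum}, Nucl.\ Phys.\ B {\bf 195} (1982) 481.

\bibitem{Draper} P.~Draper, I.~Garcia Garcia and B.~Lillard, \emph{Bubble of nothing decays of unstable theories}, arXiv:2105.08068.

\bibitem{FHW} B.~Friedrich, A.~Hebecker and J.~Walcher, \emph{Cobordism and bubbles of anything in the string landscape}, arXiv:2310.06021.

\bibitem{Barbon} J.~L.~F.~Barb\'on and E.~Rabinovici, \emph{Holography of AdS vacuum bubbles}, arXiv:1003.4966.

\bibitem{CR} H.~A.~Chamblin and H.~S.~Reall, \emph{Dynamic dilatonic domain walls}, hep-th/9903225.

\bibitem{Bellazzini} B.~Bellazzini, C.~Cs\'aki, J.~Hubisz, J.~Serra and J.~Terning, \emph{A naturally light dilaton and a small cosmological constant}, arXiv:1305.3919.

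\bibitem{DeWolfe} O.~DeWolfe, D.~Z.~Freedman, S.~S.~Gubser and A.~Karch, \emph{Modeling the fifth dimension with scalars and gravity}, hep-th/9909134.

\bibitem{Fubini} S.~Fubini, \emph{A new approach to conformal invariant field theories}, Nuovo Cim.\ A {\bf 34} (1976) 521.

\bibitem{GV} J.~Garriga and A.~Vilenkin, \emph{Perturbations on domain walls and strings: a covariant theory}, Phys.\ Rev.\ D {\bf 44} (1991) 1007.

\bibitem{FK} A.~V.~Frolov and L.~Kofman, \emph{Can inflating braneworlds be stabilized?}, hep-th/0309002.

\bibitem{LS} J.~Lesgourgues and L.~Sorbo, \emph{Goldberger-Wise variations: stabilizing brane models with a bulk scalar}, hep-th/0310007.

\end{thebibliography}

\end{document}
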